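# Signature cumulants: the sharp growth condition for independence, and the Marcinkiewicz conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnier and Oberhauser proved that two processes are independent exactly when their signature cross-cumulants vanish, provided their joint law is determined by its moments. We find the exact growth condition on the marginal cumulants under which this criterion is valid, for any number of processes. The same condition is the exact threshold for signature cumulants to determine the law, and it allows expected signatures with radius of convergence zero. Beyond the threshold there are counterexamples with polygonal sample paths. We also classify the laws with polynomial signature cumulant, proving a conjecture of Chevyrev, Friz and Ravot Licheri.

## 1. Introduction

### Notation

Let $V=\mathbb R^d$. For $x\in T((V))$, write $x_w=\langle x,w\rangle$ for the coefficient of the word $w$, $x^{(n)}$ for level $n$, and $x^{\le m}$ for the truncation at level $m$. Put $|x|=\sum_w|x_w|$, which is submultiplicative. Let $\mathfrak L\subset T(V)$ be the space of Lie polynomials.

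Let $G$ be the set of $g$ with $g_\emptyset=1$ and $g_ug_v=\langle g,u\sqcup\!\sqcup v\rangle$ for all words $u,v$. Equivalently, $\log g$ is a Lie series [R, Theorem 3.2]. A *random signature* is a $G$-valued random variable $X$ with integrable coordinates. Its moments and its cumulant are
$$\mu=\mathbb EX,\qquad \kappa=\log\mu .$$
A *polynomial in $X$* is a finite complex linear combination of coordinates. By the shuffle identity, polynomials form an algebra and lie in every $L^p$, $p<\infty$.

This setting contains that of [BO, Theorem 3.6]. Indeed, an unparametrised weakly geometric rough path is determined by its signature [BGLY], and in [BO] it carries the measurable structure induced by the signature.

For $I\subseteq\{1,\dots,d\}$, the *block* $X|_I$ is obtained by deleting all words containing a letter outside $I$. Its cumulant is $\kappa|_I$. Given sets $I_1,\dots,I_r$, not necessarily disjoint, the *cross-cumulants* are the numbers
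$$\langle\kappa,\ u_1\sqcup\!\sqcup\cdots\sqcup\!\sqcup u_r\rangle ,$$
where $u_a$ is a word in $I_a$ and at least two of the $u_a$ are nonempty.

### Previous results

The main theorem of [BO] consists of two algebraic identities and an independence criterion. The criterion says that two blocks are independent if and only if their cross-cumulants vanish, *assuming that their joint law is determined by its moments*. Schell and Oberhauser [SO] treat several coordinates under the same kind of assumption.

The sufficient condition given in [BO] is that the expected signatures have infinite radius of convergence, following Chevyrev and Lyons [CL]. Under that condition, polynomials are also dense in $L^p$ [C+]. Positive radius, together with further analyticity hypotheses, was treated in [CL] and by Liu, Lyu and Ni [LLN]. The best general growth condition known to me is due to Zhao [Z, Corollary 19.2]: positive radius alone, that is $|\mu^{(n)}|\le C^n$, determines the law.

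Chevyrev, Friz and Ravot Licheri [CFR, Conjecture 1] conjectured that a signature cumulant which is a tensor polynomial lies in $\mathfrak L+\mathfrak L\mathfrak L$. This is the analogue of Marcinkiewicz's theorem [M]. They proved it in several special cases. Bronder [B] proved further cases, including $d=2$ when the Poincaré–Birkhoff–Witt expansion involves only $e_1,e_2,[e_1,e_2]$. He also showed that the analogous statement on the Heisenberg group is false.

### New results

A *weight* is a nondecreasing sequence $\omega_n\ge1$. We set $\omega_0=1$. Let $\mathcal K(\omega)$ be the class of random signatures, in any dimension, such that for some $C$
$$|\kappa^{(n)}|\le (C\omega_n)^n\qquad(n\ge1).$$
Replacing $\kappa$ by $\mu$ gives the same class (Section 2). Positive radius is the case of a constant weight.

**Theorem 1.** For a weight $\omega$, the following are equivalent.

- **(a)** $\displaystyle\liminf_{n\to\infty}\frac{\log\omega_n}{\log\log n}=0$.
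- **(b)** The law of every $X\in\mathcal K(\omega)$ is determined by its cumulant, among all random signatures.
- **(c)** Whenever blocks $X|_{I_1},\dots,X|_{I_r}$ of a random signature each belong to $\mathcal K(\omega)$, they are mutually independent if and only if all cross-cumulants vanish.

In the implication (a)⇒(c), each block may have its own weight satisfying (a). If (a) fails, then (b) and (c) fail already for random polygonal paths, in $\mathbb R^2$ and $\mathbb R^3$ respectively.

For example, weights growing like $\log\log n$ or $\exp\sqrt{\log\log n}$ are allowed, and no positive power of $\log n$ is allowed. Since the counterexamples are polygonal, the condition is sharp within $p$-rough paths for every $p\ge1$.

There is also a version for each level. Consider the condition
$$\sum_{n\ge1}\frac1{n\,\omega_n^{\,m}}=\infty. \tag{$C_m$}$$
For $m=1$ this is Carleman's condition in signature normalisation.

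**Theorem 2.** Let $m\ge 1$, and let $\omega$ be a weight with $\omega_n\le D^n$ for some $D$. The following are equivalent.

- **(a)** $(C_m)$ holds.
- **(b)** For every $X\in\mathcal K(\omega)$, the cumulant determines the law of $X^{\le m}$.
- **(c)** For blocks in $\mathcal K(\omega)$, the vanishing of all cross-cumulants implies that the truncations $(X|_{I_a})^{\le m}$ are mutually independent.

Thus growth $\omega_n\sim(\log n)^\alpha$ guarantees determination of exactly the levels $m\le1/\alpha$.

The last theorem proves the conjecture of [CFR].

**Theorem 3.** A tensor polynomial $\kappa$ is the cumulant of a random signature $X$ if and only if
$$\kappa=\ell_0+\tfrac12\sum_{j=1}^k\ell_j^2\qquad\text{for some }k\ge0\text{ and }\ell_0,\dots,\ell_k\in\mathfrak L .$$
In that case $X$ has the law of $Z_1$, where $Z_0=1$ and $dZ=Z(\ell_0\,dt+\sum_j\ell_j\circ dB^j)$ for independent Brownian motions $B^j$. Moreover, pairwise independent blocks of $X$ are mutually independent.

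## 2. Preliminaries

**Moments and cumulants.** Level $n$ of $\exp\kappa$ is a sum, over the $2^{n-1}$ compositions of $n$, of products $\kappa^{(n_1)}\cdots\kappa^{(n_k)}$ with coefficients of modulus at most $1$. The same holds for $\log\mu$ in terms of $\mu$. Since $\omega$ is nondecreasing, a bound $(C\omega_n)^n$ for either series gives the bound $(2C\omega_n)^n$ for the other.

If $|w|=k$ and $s$ is even, the $s$-th shuffle power of $w$ is a sum of $(sk)!/k!^s\le s^{sk}$ words. Hence
$$\mathbb EX_w^s\le s^{sk}|\mu^{(sk)}|. \tag{1}$$

**Condition (a) of Theorem 1 is equivalent to $(C_m)$ for all $m$.** If $\omega_n\ge(\log n)^c$ eventually, with $c>0$, then $(C_m)$ fails for $m>1/c$. Conversely, if $(C_m)$ fails, then $\omega_n^{-m}\log n\le\sum_{k\le n}1/(k\omega_k^m)$ is bounded. The lower limit in (a) is then at least $1/m$.

The next lemma extends [BO, Remark 3.2] to $r$ blocks, with the same proof.

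**Lemma 4.** All cross-cumulants vanish if and only if $\mathbb E\prod_aX_{u_a}=\prod_a\mathbb EX_{u_a}$ for all words $u_a$ in $I_a$.

*Proof.* Let $\iota_a$ be the inclusion of the $a$-th factor in the completed $r$-th tensor power of $T((V))$. Let $\Theta$ be the graded algebra morphism with $\Theta e_i=\sum_{a:\,i\in I_a}\iota_a(e_i)$. The coefficient of $u_1\otimes\dots\otimes u_r$ in $\Theta x$ is $\langle x,u_1\sqcup\!\sqcup\cdots\sqcup\!\sqcup u_r\rangle$ if each $u_a$ is a word in $I_a$, and is zero otherwise.

So the cross-cumulants vanish exactly when $\Theta\kappa=\sum_a\iota_a(\kappa|_{I_a})$. The summands commute. Exponentiating, this identity is equivalent to $\Theta\mu=\bigotimes_a\mu|_{I_a}$, which is the stated factorisation. ∎

## 3. Sufficiency in Theorems 1 and 2

**Proposition 5.** Let $X\in\mathcal K(\omega)$ and $m\ge1$. Assume one of the following:

1. $(C_m)$ holds and $\omega_n\le D^n$ for some $D$;
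2. $(C_{m(m+1)})$ holds.

Then, for every $p<\infty$, every bounded measurable function of $X^{\le m}$ is an $L^p$-limit of polynomials in $X$.

The approximating polynomials use levels above $m$. We build them as products of truncated orthogonal developments, at dyadically increasing orders of truncation. The use of such developments comes from [CL]. Tridiagonal ones appear in [LLNT].

*Proof.* The functions that lie in the $L^p$-closure of the polynomials for all $p<\infty$ form an algebra, by Hölder's inequality. This algebra is closed under conjugation. Linear combinations of characters are dense in $L^p$ of any probability measure on a Euclidean space. So it suffices to approximate $e^{\mathrm i\xi X_w}$ for $\xi>0$ and $1\le|w|\le m$.

The hypotheses for $m$ imply those for smaller $m$, so we may assume $w=i_1\cdots i_m$. Multiplying $\omega$ by a constant, we may also assume $|\mu^{(n)}|\le\omega_n^n$.

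**Step 1: almost bounded polynomials.** On $\mathbb R^{m+1}$, with basis indexed by $0,\dots,m$ and matrix units $E_{ab}$, put
$$A_i=\sum_{a:\,i_a=i}(E_{a-1,a}-E_{a,a-1}).$$
These matrices are skew-symmetric and have operator norm at most $2$. Let $U_k$ be obtained from $X^{(k)}$ by substituting $A_i$ for $e_i$. Then $(U_k)_{0m}=0$ for $k<m$, and $(U_m)_{0m}=X_w$. With $b=2d$, inequality (1) gives
$$\big\|\,\|U_k\|\,\big\|_s\le(bs\,\omega_{sk})^k\qquad(s\text{ even}). \tag{2}$$

Since $\log X$ is a Lie series, the formal series $U(t)=\sum_kt^kU_k$ is the exponential of a skew-symmetric series. Thus $U(t)^TU(t)=I$ as formal series. For $n\ge m$ and $t>0$ define
$$Y_{n,t}=\sum_{k\le n}t^k(U_k)_{0m},\qquad
\rho_{n,t}=\sum_{\substack{1\le k,l\le n\\k+l>n}}t^{k+l}\|U_k\|\,\|U_l\|,\qquad
P_{n,t}=1+\mathrm iY_{n,t}-Y_{n,t}^2 .$$
For $S=\sum_{k\le n}t^kU_k$, formal orthogonality gives $\|S^TS-I\|\le\rho_{n,t}$. Hence $Y_{n,t}^2\le1+\rho_{n,t}$. For real $y$ we have $|1+\mathrm iy-y^2|^2=1-y^2+y^4\le\max(1,y^4)$. Therefore
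$$|P_{n,t}|\le1+\rho_{n,t}. \tag{3}$$

**Step 2: choice of scales.** Fix an integer $p\ge2$. For $j\ge0$ put $n_j=2^j$ and $v_j=\omega_{4pn_j}$. Let $\beta=1$ in case 1 and $\beta=m+1$ in case 2. By Cauchy condensation, $\sum_jv_j^{-\beta m}=\infty$.

Call $j$ *good* if $v_j\le2^{j-i}v_i$ for all $i\le j$, that is, if $2^{-j}v_j$ is a running minimum. Otherwise call it *bad*. If $j$ is bad and $i$ is the last good index before it, then $v_j>2^{j-i}v_i$. So a run of bad indices following a good index $i$ contributes at most $1/v_i$ to $\sum_j1/v_j$. From one such $i$ to the next, $v_i$ at least doubles. Hence $\sum_{j\text{ bad}}1/v_j\le2$, and so $\sum_{j\text{ good}}v_j^{-\beta m}=\infty$.

Fix $\varepsilon>0$ so small that
$$4pb\,\varepsilon\le2^{-15},\qquad \sum_{k>m}\varepsilon^{k-m}(2b)^k\,\omega_{2k}^{\,k-\beta(k-m)}<\infty . \tag{4}$$
This is possible because the last factor is at most $D^{2km}$ in case 1 and at most $1$ in case 2.

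For each $\delta>0$, the divergence above lets us choose a finite set $J$ of good indices with $n_j\ge m$, and numbers $t_j$ such that
$$0<t_j\le\min(\delta,\varepsilon v_j^{-\beta}),\qquad\sum_{j\in J}t_j^m=\xi .$$
Write $Y_j,\rho_j,P_j$ for the objects of Step 1 with parameters $(n_j,t_j)$. Then $\Pi_\delta=\prod_{j\in J}P_j$ is a polynomial in $X$.

**Step 3: $\|\Pi_\delta\|_p\le2$.** By (3), with all indices in $J$,
$$|\Pi_\delta|\le\prod_j(1+\rho_j)=1+\sum_j\rho_j\prod_{i<j}(1+\rho_i).$$
Fix $j$. For $i\le j$ put $s_i=2^{j-i+1}p$. Then $\sum_{i\le j}1/s_i\le1/p$ and $2s_in_i=4pn_j$.

By Cauchy–Schwarz and (2), the $(k,l)$ term of $\rho_i$ has $L^{s_i}$-norm at most $(2bs_iv_jt_i)^{k+l}$. Since $j$ is good,
$$2bs_iv_jt_i\le4pb\,\varepsilon\,2^{j-i}v_j/v_i\le2^{-15}4^{j-i}.$$
There are at most $n_i^2$ terms, and each has $n_i<k+l\le2n_i$. Using $1+n^2\le4^n$, we obtain
$$\|\rho_j\|_{s_j}\le2^{-13n_j},\qquad\|1+\rho_i\|_{s_i}\le2^{6(j-i)n_i}\quad(i<j).$$
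Since $\sum_{i<j}(j-i)n_i\le2n_j$, Hölder's inequality gives
$$\|\Pi_\delta\|_p\le1+\sum_j2^{-13n_j}2^{12n_j}\le2.$$

**Step 4: convergence.** Write $Y_j=t_j^m(X_w+R_j)$. For $k\le n_j$ we have $\omega_{2k}\le v_j$. So (2) gives
$$\|R_j\|_2\le\eta(\delta):=\sum_{k>m}\min(\delta,\varepsilon\omega_{2k}^{-\beta})^{k-m}(2b\,\omega_{2k})^k .$$
By (4) and dominated convergence, $\eta(\delta)\to0$ as $\delta\to0$. Consequently
$$\Big\|\sum_jY_j-\xi X_w\Big\|_2\le\xi\,\eta(\delta)\to0,\qquad
\mathbb E\sum_jY_j^2\le\xi\,\delta^m\big(\|X_w\|_2+\eta(\delta)\big)^2\to0 .$$
Since $\log(1+\mathrm iy-y^2)=\mathrm iy+O(y^2)$ near $0$, it follows that $\Pi_\delta\to e^{\mathrm i\xi X_w}$ in probability. By Step 3 the convergence holds in $L^{p-1}$. As $p$ was arbitrary, the proof is complete. ∎

**Proof of (a)⇒(b) and (a)⇒(c) in Theorems 1 and 2.** Proposition 5 applies for every $m$ in Theorem 1, and for the given $m$ in Theorem 2.

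Suppose $X\in\mathcal K(\omega)$ and $X'$ have the same cumulant. The equal mixture of their laws also has that cumulant. Approximate a bounded function $f$ of the level-$m$ truncation by polynomials, in $L^2$ of the mixture. The approximation then holds under both laws, so $\mathbb Ef(X)=\mathbb Ef(X')$.

Now suppose the cross-cumulants vanish. By Lemma 4,
$$\mathbb E\prod_af_a(X|_{I_a})=\prod_a\mathbb Ef_a(X|_{I_a})$$
for polynomials $f_a$. As in Petersen's argument for the classical moment problem [P], replace the $f_a$ one at a time by bounded measurable functions of the level-$m$ truncations. Each replacement is justified by $L^2$-approximation within one block, because the product of the other factors is in $L^2$. So the truncations are mutually independent. This argument permits a different weight for each block.

In Theorem 1 these conclusions hold for all $m$, and hence for the untruncated variables. Conversely, independence always implies that the cross-cumulants vanish, by Lemma 4. ∎

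## 4. Necessity in Theorems 1 and 2

A *polygonal signature* is the signature of a path made of finitely many line segments.

**Proposition 6.** Suppose $(C_m)$ fails. Then there are two laws $\nu_+,\nu_-$ of class $\mathcal K(\omega)$, carried by countably many polygonal signatures in $\mathbb R^2$, with the same moments and different level-$m$ truncated laws.

*Proof.* **Step 1: scalar coefficients.** We use [H, Theorem 1.3.5]: if $a_0\ge a_1\ge\dots>0$ is summable, there is $u\in C_c^\infty(\mathbb R)$ with $\int u=1$ and $|u^{(k)}|\le2^k/(a_0\cdots a_k)$.

Take $a_0=a_1=a_2=1$ and $a_{k+2}=1/(k\omega_k^m)$ for $k\ge1$. Rescale $u$, convolve it with the indicator of an interval, and symmetrise. This gives a real even $\chi\in C_c^\infty(-\pi,\pi)$, equal to $1$ near $0$, with $\|\chi\|_{C^{k+2}}\le C^{k+1}k!\,\omega_k^{mk}$. On $[-\pi,\pi]$ expand
$$\mathrm i\theta\chi(\theta)=\sum_{j\in\mathbb Z}\phi_je^{\mathrm ij\theta},\qquad1-\chi(\theta)=\sum_{j\in\mathbb Z}\psi_je^{\mathrm ij\theta}.$$
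The coefficients are real, and $\psi\ne0$. Differentiate at $0$, and estimate the coefficients by $k+2$ integrations by parts. For some $M\ge1$ and all $k\ge0$ this gives
$$\sum_j\phi_jj^k=\mathbf 1_{k=1},\qquad\sum_j\psi_jj^k=0,\qquad\sum_j(|\phi_j|+|\psi_j|)\frac{|j|^k}{k!}\le M^{k+1}\omega_k^{mk}. \tag{5}$$

**Step 2: a Banach algebra.** Let $\mathfrak B$ be the Banach space of Lie series $x$ over $\mathbb R^2$ with $|x|<\infty$ and no terms of degree below $m$. Put
$$W(g)=\sum_{n\ge0}(4M\omega_n)^{-n}|g^{(n)}|.$$
Then $W$ is subadditive and submultiplicative, $W(g)\le|g|$, and $W\ge1$ on $G$.

If $x\in\mathfrak B$ and $|x|\le1$, then $|(e^{jx})^{(n)}|\le\sum_{k\le n/m}|j|^k/k!$. Set $K=2M$. From (5),
$$\sum_j(|\phi_j|+|\psi_j|)W(e^{jx})\le M\sum_n\frac{n+1}{4^n}\le K,\qquad\sum_j\phi_je^{jx}=x,\qquad\sum_j\psi_je^{jx}=0 . \tag{6}$$

Define $\|u\|_*$ as the infimum of $\sum_l|c_l|K^{k_l}$ over all countable representations
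$$u=\sum_lc_l\,x_{l,1}\cdots x_{l,k_l},\qquad c_l\in\mathbb R,\quad k_l\ge0,\quad x_{l,i}\in\mathfrak B,\quad|x_{l,i}|\le1.$$
This quantity is submultiplicative and countably subadditive, and it dominates $|u|$. So $\mathcal U=\{u:\|u\|_*<\infty\}$ is a Banach algebra. Since $\|x\|_*\le K|x|$ on $\mathfrak B$, the map $\exp:\mathfrak B\to\mathcal U$ is continuous.

Let $\Gamma\subset\mathcal U\cap G$ be the set of finite products of exponentials of elements of $\mathfrak B$. Substituting (6) for each factor $x_{l,i}$ shows that every $u\in\mathcal U$ can be written as
$$u=\sum_lc_lg_l,\qquad g_l\in\Gamma,\qquad\sum_l|c_l|W(g_l)\le2\|u\|_* . \tag{7}$$
Such series converge absolutely in every coordinate.

**Step 3: the set $\Gamma_0$ of polygonal signatures in $\Gamma$ is $\|\cdot\|_*$-dense in $\Gamma$.** It suffices to approximate $e^x$ for a Lie polynomial $x=\sum_{j\ge m}x^{(j)}$.

By Chow's theorem [FV, Theorem 7.28], every truncation of an element of $G$ is the truncation of a polygonal signature. For each of the finitely many relevant $j$, choose a polygonal path whose signature is $1+x^{(j)}$ plus terms of degree above $j$. Scale this path by $N^{-1/j}$, and concatenate over $j$.

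The resulting signature satisfies $|g_N-1-x/N|=o(1/N)$, and $g_N-1$ has no terms of degree below $m$. Thus $N\log g_N\to x$ in $\mathfrak B$. Hence $g_N^N\in\Gamma_0$ for large $N$, and $g_N^N\to e^x$ in $\mathcal U$.

**Step 4: exact representation by polygons.** In (7), replace each $g_l$ by some $\tilde g_l\in\Gamma_0$, so that $\sum_l|c_l|\,\|g_l-\tilde g_l\|_*\le\frac12\|u\|_*$. Then $u=\sum_lc_l\tilde g_l+u'$, where
$$\sum_l|c_l|W(\tilde g_l)\le\tfrac52\|u\|_*,\qquad\|u'\|_*\le\tfrac12\|u\|_*.$$
Repeat this with $u'$, and so on. Every $u\in\mathcal U$ therefore has a representation
$$u=\sum_lc_lg_l,\qquad g_l\in\Gamma_0,\qquad\sum_l|c_l|W(g_l)\le5\|u\|_* . \tag{8}$$

**Step 5: the two laws.** Choose a homogeneous Lie polynomial $\ell$ of degree $m$ with $|\ell|=1$. The elements $e^{j\ell}$, $j\in\mathbb Z$, have uniformly separated level-$m$ truncations. So there is a bounded Lipschitz function $f$ of that truncation with $\sum_j\psi_jf(e^{j\ell})\ne0$.

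Given $\varepsilon>0$, choose $h_j\in\Gamma_0$ with $\sum_j|\psi_j|\,\|h_j-e^{j\ell}\|_*\le\varepsilon$. By (6), $u=\sum_j\psi_jh_j$ satisfies $\|u\|_*\le\varepsilon$. Represent $u$ as in (8), and set
$$\tau=\sum_j\psi_j\delta_{h_j}-\sum_lc_l\delta_{g_l}.$$
Then $\int g\,d\tau=0$ and $\int W\,d|\tau|<\infty$. Also $\int f\,d\tau=\sum_j\psi_jf(e^{j\ell})+O(\varepsilon)$, which is nonzero for small $\varepsilon$.

Level $0$ shows that the positive and negative parts of $\tau$ have equal mass. Normalise them to probability measures $\nu_\pm$. These have equal moments and different integrals of $f$. They are of class $\mathcal K(\omega)$ because $W$ is integrable. ∎

**Completion of Theorems 1 and 2.** In either theorem, if (a) fails then $(C_m)$ fails, for some $m$ or for the given $m$ respectively. Proposition 6 then disproves (b).

For (c), let $\zeta$ be a fair random sign, and let $Y$ have conditional law $\nu_\zeta$ given $\zeta$. Put $X=Ye^{\zeta e_3}$, which is a polygonal signature in $\mathbb R^3$. Its blocks for $\{1,2\}$ and $\{3\}$ are $Y$ and $e^{\zeta e_3}$, and both belong to $\mathcal K(\omega)$. Since $\mathbb E[Y\mid\zeta]$ is constant, Lemma 4 shows that all cross-cumulants vanish. But $Y^{\le m}$ is not independent of $\zeta$, the first level of the second block. ∎

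## 5. Proof of Theorem 3

Suppose $X$ is a random signature whose cumulant $\kappa$ is a polynomial. Let $q$ be the least integer such that $\kappa$ is a linear combination of products of at most $q$ Lie polynomials. Since $\kappa$ has no constant term, $q\le1$ gives $\kappa\in\mathfrak L$. So assume $q\ge2$, and write
$$\kappa=\sum_{\alpha\in\{1,\dots,s\}^q}c_\alpha\,\ell_{\alpha_1}\cdots\ell_{\alpha_q}+\kappa' . \tag{9}$$
Here $\ell_1,\dots,\ell_s\in\mathfrak L$ are linearly independent, and $\kappa'$ involves only products of fewer than $q$ Lie polynomials.

Exchanging two adjacent factors changes a product by a shorter product, so we may take $c$ symmetric. By minimality of $q$,
$$\sigma(\xi)=\sum_\alpha c_\alpha\,\xi_{\alpha_1}\cdots\xi_{\alpha_q}\qquad(\xi\in\mathbb C^s)$$
is a nonzero homogeneous polynomial with real coefficients. We shall prove that $q=2$ and that $\sigma\ge0$ on $\mathbb R^s$.

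We start from a spectral inequality for matrices. A classical limit turns it into an integral inequality for functions on a torus. These functions can be perturbed locally, because the generators $e_i$ satisfy no relations, and this yields a pointwise inequality for $\sigma$.

### 5.1 A matrix inequality

For a tuple $A=(A_1,\dots,A_d)$ of complex square matrices, write $x(A)$ for the substitution $e_i\mapsto A_i$. Let $\mathcal A_i$ be the operator $S\mapsto A_iS+SA_i^*$ on Hermitian matrices. A *density matrix* is a positive semidefinite matrix of trace $1$. The use of $\mathcal A$ and of Perron–Frobenius theory in this problem is taken from [CFR, Section 4] and [B, Section 2].

**Lemma 7.** For every $A$ there is a density matrix $S$ such that every eigenvalue $z$ of $\kappa(A)$ satisfies
$$2\operatorname{Re}z\le\operatorname{tr}\big(\kappa(\mathcal A)S\big).$$

*Proof.* For every $\lambda>0$ we have $\sum_n\lambda^n|\mu^{(n)}|\le\exp\sum_n\lambda^n|\kappa^{(n)}|<\infty$. By (1), the series $X(A)$ and $X(\mathcal A)$ converge absolutely, almost surely and in $L^2$. The shuffle identity gives $X(\mathcal A)S=X(A)SX(A)^*$. Writing $\mathcal D=\kappa(\mathcal A)$, we therefore have
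$$\mathbb EX(A)=e^{\kappa(A)},\qquad\mathbb E[X(A)SX(A)^*]=e^{\mathcal D}S .$$
So $e^{\mathcal D}$ preserves the positive semidefinite cone. Let $\rho$ be its spectral radius.

If $\kappa(A)v=zv$ with $v\neq0$, then $e^{\mathcal D}(vv^*)\ge e^{2\operatorname{Re}z}vv^*$, because covariance matrices are positive semidefinite. Iterating gives $\rho\ge e^{2\operatorname{Re}z}$.

In finite dimension, a linear map that preserves a closed pointed convex cone with nonempty interior has an eigenvector in that cone for its spectral radius [BP, Chapter 1, Theorem 3.2]. Thus $e^{\mathcal D}S=\rho S$ for some density matrix $S$.

Suppose first that no eigenvalue of $\mathcal D$ has imaginary part in $2\pi\mathbb Z\setminus\{0\}$. Then the entire function $(e^\zeta-\rho)/(\zeta-\log\rho)$ has no zero on the spectrum of $\mathcal D$. Hence $\mathcal DS=(\log\rho)S$, and taking traces proves the lemma.

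In general, replace $A$ by $tA$ with $t$ real. The corresponding real operator $\mathcal D_t$ is polynomial in $t$, and $\mathcal D_0=0$. Its eigenvalues come in conjugate pairs, so an eigenvalue with imaginary part $2\pi k\ne0$ forces
$$\det(\mathcal D_t\otimes1-1\otimes\mathcal D_t-4\pi\mathrm ik)=0.$$
This polynomial in $t$ is nonzero at $t=0$. So only countably many $t$ are exceptional. Let $t\to1$ through the other values, and use continuity of eigenvalues and compactness of the set of density matrices. ∎

### 5.2 The classical limit

Let $\mathbb T^{2r}=(\mathbb R/2\pi\mathbb Z)^{2r}$, with coordinates $(x,y)$ and normalised measure. Its smooth complex functions form a Lie algebra under
$$[a,b]=\mathrm i(\partial_xa\cdot\partial_yb-\partial_ya\cdot\partial_xb).$$
The purely imaginary functions form a real subalgebra. For a tuple $a=(a_1,\dots,a_d)$ and $\ell\in\mathfrak L$, let $\ell(a)$ be the evaluation of $\ell$ in this Lie algebra. Define
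$$\xi_a=(\ell_1(a),\dots,\ell_s(a)),\qquad H_a=\sigma(\xi_a),\qquad\Lambda(a)=2^{q-1}\max_{\mathbb T^{2r}}\sigma(\operatorname{Re}\xi_a).$$
Write $\|b\|_F$ for the sum of the moduli of the Fourier coefficients of $b$.

**Lemma 8.** Let $a$ be smooth, $c>\Lambda(a)$ and $R>\|H_a\|_F$. Put $\Omega=\{z:|z|\le R,\ \operatorname{Re}z\le c\}$. Then, for every complex polynomial $f$,
$$\Big|\int f(H_a)\Big|\le\sup_\Omega|f| .$$

*Proof.* All quantities depend continuously on $a\in C^\infty$. So we may assume that the $a_i$ are trigonometric polynomials.

We use Weyl's clock and shift matrices. Put $h=2\pi/n$ and $E_{k,l}=e^{\mathrm i(k\cdot x+l\cdot y)}$. Define unitary operators on $\ell^2((\mathbb Z/n)^r)$ by
$$(Q(E_{k,l})\varphi)(j)=e^{\mathrm ihk\cdot j}\varphi(j+l),$$
and extend $Q$ linearly. Then $\|Q(b)\|\le\|b\|_F$, and
$$Q(E_{k,l})Q(E_{k',l'})=e^{\mathrm ih\,l\cdot k'}Q(E_{k+k',l+l'}). \tag{10}$$
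For fixed trigonometric polynomials, as $n\to\infty$,
$$Q(b)Q(b')=Q(bb')+o(1),\qquad Q(b)^*=Q(\bar b)+o(1),\qquad n^{-r}\operatorname{tr}Q(b)\to\int b, \tag{11}$$
with errors measured in operator norm.

By (10), $h^{-1}[Q(b),Q(b')]=Q([b,b']_h)$, where $[\cdot,\cdot]_h$ is bilinear and
$$[E_{k,l},E_{k',l'}]_h=h^{-1}\big(e^{\mathrm ih\,l\cdot k'}-e^{\mathrm ih\,l'\cdot k}\big)E_{k+k',l+l'}\longrightarrow[E_{k,l},E_{k',l'}].$$
Take $A_i=h^{-1}Q(a_i)$. For $\ell\in\mathfrak L$, the matrix $h\,\ell(A)$ equals $Q$ applied to the evaluation of $\ell$ at $a$ with the bracket $[\cdot,\cdot]_h$. Only a fixed finite set of frequencies occurs, so
$$h\,\ell(A)=Q(\ell(a))+o(1). \tag{12}$$
By (9), (11) and (12),
$$T_n:=h^q\kappa(A)=Q(H_a)+o(1).$$

For Lie polynomials we have $\ell(\mathcal A)S=\ell(A)S+S\ell(A)^*$. So $h\,\ell(\mathcal A)$ is bounded for the trace norm, uniformly in $n$. Moreover, for each trigonometric polynomial $b$,
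$$\operatorname{tr}\big(Q(b)\cdot h\,\ell(\mathcal A)S\big)=\operatorname{tr}\big(Q(2b\operatorname{Re}\ell(a))\,S\big)+o(1)\|S\|_{\rm tr}.$$
Apply this $q$ times, starting from $b=1$. The contribution of $\kappa'$ is $O(h)$. Uniformly over density matrices $S$, we get
$$h^q\operatorname{tr}(\kappa(\mathcal A)S)=\operatorname{tr}(Q(g)S)+o(1),\qquad g:=\sigma(2\operatorname{Re}\xi_a).$$

Choose $c'\in(\Lambda(a),c)$. Since $\max g=2\Lambda(a)$, the function $\sqrt{2c'-g}$ is smooth. So for every $\varepsilon>0$ there is a real trigonometric polynomial $u$ with $\|2c'-g-u^2\|_F\le\varepsilon$. Because $Q(u^2)=Q(u)^*Q(u)+o(1)$, it follows that
$$\operatorname{Re}\operatorname{tr}(Q(g)S)\le2c'+\varepsilon+o(1).$$

Take $\varepsilon<2(c-c')$. By Lemma 7 and the bound $\|T_n\|\le\|H_a\|_F+o(1)$, all eigenvalues of $T_n$ lie in $\Omega$ for large $n$. Hence $|n^{-r}\operatorname{tr}f(T_n)|\le\sup_\Omega|f|$. By (11), the left side tends to $|\int f(H_a)|$. ∎

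### 5.3 A pointwise inequality

**Lemma 9.** There is $r_0$ with the following property. For $r\ge r_0$ and every $\xi\in\mathbb C^s$, some smooth tuple $a$ on $\mathbb T^{2r}$ has $\xi_a(0)=\xi$. If $\xi$ is purely imaginary, then $a$ can be chosen purely imaginary.

*Proof.* Truncate $T(V)$ at the largest degree of the $\ell_j$, and identify the resulting algebra with $\mathbb R^{r_0}$. Let $\mathbf 1$ be its unit, and let $L_u$ be left multiplication by $u$. For $\eta\in\mathbb C^{r_0}$, using the bilinear dot product, put
$$a_u(x,y)=-\mathrm i\,(y+\eta)\cdot L_u(x+\mathbf 1).$$
Direct differentiation gives $[a_u,a_v]=a_{[u,v]}$. So the tuple $a=(a_{e_1},\dots,a_{e_d})$ satisfies $\ell_j(a)(0)=-\mathrm i\,\eta\cdot\ell_j$.

Since the $\ell_j$ are linearly independent, $\eta$ can be chosen to give the values $\xi_j$. It can be chosen real if $\xi$ is purely imaginary. To obtain functions on the torus, multiply by a real cutoff equal to $1$ near $0$. For $r>r_0$, ignore the extra variables. ∎

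**Lemma 10.** For $r\ge r_0$ and every smooth $a$, we have $\operatorname{Re}H_a\le\Lambda(a)$ at every point.

*Proof.* The function $H_a$ is a polynomial, with constant coefficients, in the $a_i$ and their derivatives. Put $J(a)=\int H_a^2$. Integration by parts gives
$$\frac d{dt}\Big|_{t=0}J(a+tb)=\int\sum_i\mathcal E_i(a)\,b_i,$$
where each $\mathcal E_i(a)$ is a polynomial of the same kind.

Suppose the lemma fails at a point $p$. Then
$$\mathcal O=\{a:\operatorname{Re}H_a(p)>\Lambda(a)\}$$
is a nonempty open set in the $C^\infty$ topology. Take $a\in\mathcal O$. Choose $c$ with $\Lambda(a)<c<\operatorname{Re}H_a(p)$, and choose $R$ and $\Omega$ as in Lemma 8. Let $\Delta\subset\{\operatorname{Re}z>c\}$ be a closed disc centred at $H_a(p)$. Let $U$ be a ball about $p$ such that $H_a(\overline U)$ lies in the interior of $\Delta$.

The sets $\Omega$ and $\Delta$ are disjoint, compact and convex, so their union has connected complement. By Runge's theorem there are polynomials $f_k$ converging uniformly to $0$ on $\Omega$ and to $z^2$ on $\Delta$.

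Let $b$ be a smooth tuple with compact support in $U$. For small real $t$, Lemma 8 applies to $a+tb$ with the same $\Omega$, and $H_{a+tb}(U)\subset\Delta$. Since $H_{a+tb}=H_a$ outside $U$,
$$\int_U\big(f_k(H_{a+tb})-f_k(H_a)\big)=\int f_k(H_{a+tb})-\int f_k(H_a).$$
As $k\to\infty$, the right side tends to $0$ by Lemma 8. The left side tends to $J(a+tb)-J(a)$. So $J(a+tb)=J(a)$ for small $t$. Since $b$ was arbitrary, $\mathcal E_i(a)(p)=0$.

This holds for every $a\in\mathcal O$. The map $a\mapsto\mathcal E_i(a)(p)$ is polynomial along every line, so it vanishes for all smooth $a$. By translation invariance, $\mathcal E_i(a)$ vanishes at every point. Therefore $J(a)=J(0)=0$ for all $a$.

However, Lemma 9 provides a purely imaginary $a$ with $H_a(0)\ne0$. For this $a$,
$$(-1)^qJ(a)=\int\sigma(\operatorname{Im}\xi_a)^2>0,$$
which is a contradiction. ∎

### 5.4 Conclusion

Call a compact set $K\subset\mathbb R^s$ *admissible* if it is the range of $\operatorname{Re}\xi_a$ for some smooth $a$. By Lemma 9, every point of $\mathbb R^s$ lies in an admissible set.

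Let $\xi=\operatorname{Re}\xi_a(p)\in K$ and $t\in\mathbb R$. On a second torus, choose a purely imaginary tuple $b$ with $\xi_b(0)=\mathrm i\,(t\xi-\operatorname{Im}\xi_a(p))$. This plays the role of the imaginary central shifts in [B].

On the product torus, functions of different factors have zero bracket, so $\xi_{a+b}=\xi_a+\xi_b$. Hence $\Lambda(a+b)=\Lambda(a)$ and $\xi_{a+b}(p,0)=(1+\mathrm it)\xi$. Lemma 10 now gives
$$\sigma(\xi)\operatorname{Re}(1+\mathrm it)^q\le2^{q-1}\max_K\sigma\qquad(K\text{ admissible},\ \xi\in K,\ t\in\mathbb R). \tag{13}$$
For $t=\tan\theta$ we have $\operatorname{Re}(1+\mathrm it)^q=\cos(q\theta)/\cos^q\theta$. We rule out $q\ge3$ in three cases.

* **$q\ge3$ is odd.** Then $\sigma$ takes both signs, and $\operatorname{Re}(1+\mathrm it)^q$ is a nonconstant polynomial in $t$. For a suitable $\xi$, the left side of (13) is unbounded above.
* **$q\ge4$ is even and $\sigma\le0$ on $\mathbb R^s$.** Take $\sigma(\xi)<0$ and $\theta=\pi/q$. The left side of (13) is positive, and the right side is not.
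* **$q\ge4$ is even and $\sigma$ is positive somewhere.** Take $K$ with $\max_K\sigma>0$, and let $\xi$ be a maximiser. Then (13) says $\operatorname{Re}(1+\mathrm it)^q\le2^{q-1}$ for all $t$. If $4\mid q$, this fails for large $t$. Otherwise $q\equiv2\pmod4$ and $q\ge6$, and $\theta=\pi/2-\pi/q$ gives the value $\sin(\pi/q)^{-q}\ge2^q$.

Thus $q=2$. Now (13) says that $\sigma(\xi)(1-t^2)$ is bounded above in $t$, so $\sigma\ge0$. Diagonalising the positive semidefinite matrix $c$ in (9), and renaming the Lie polynomials, gives $\kappa=\ell_0+\frac12\sum_j\ell_j^2$.

Conversely, let $\kappa$ have this form, and solve the Stratonovich equation of Theorem 3 level by level. Each truncation is driven by left-invariant vector fields of the corresponding free nilpotent group, so $Z$ takes values in $G$. The Itô form of the equation is $dZ=Z(\kappa\,dt+\sum_j\ell_j\,dB^j)$. All coordinates have finite moments, so $\mathbb EZ_1=e^\kappa$. By Theorem 1, this is the only law with cumulant $\kappa$.

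Finally, the morphism of Lemma 4 satisfies $\Theta\ell=\sum_a\iota_a(\ell|_{I_a})$ for $\ell\in\mathfrak L$. Hence $\Theta\kappa$ has no term with three or more nonempty words. Pairwise independence of the blocks therefore makes all cross-cumulants vanish, and Theorem 1 gives mutual independence. ∎
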